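\documentclass[reqno,a4paper]{amsart}
\usepackage{mathtools,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand*{\EE}{\mathbb{E}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\vphi}{\varphi}
\newcommand*{\LS}{\mathrm{LS}}
\newcommand*{\mbeta}{\mathcal{M}_{\beta}(m,\sigma^{\beta+1})}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[An asymptotically exact criterion]{Modified Log--Sobolev Inequalities\\
for Convex Functions on the Real Line.\\
An asymptotically exact criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}


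\begin{abstract}
To a probability measure $\mu$ on the line we attach an explicit function $K_\mu$, which is a lower bound for every cost in a modified log-Sobolev inequality for convex functions satisfied by $\mu$. We prove, with no assumption on $\mu$, that the inequality holds with the cost $22K_\mu$. If $K_\mu\le H$ and $H$ grows polynomially, it holds with the cost $H+O(\min\{H,\sqrt H\})$. Thus the criterion loses nothing in the leading term, and we show that the order of the remainder is optimal.

As an application we obtain the dimension-free inequalities of Adamczak and Strzelecki with the best leading constant and, in the exponential case, with the best range of the gradient.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background}
Ledoux \cite{L1} showed that products of measures with uniformly bounded supports satisfy a dimension-free log-Sobolev inequality for convex functions. Adamczak \cite{A} replaced boundedness by a regularity condition on the tails. Adamczak and Strzelecki \cite{AS} extended his result to convex versions of the modified inequalities of Bobkov and Ledoux \cite{BL} and of Gentil, Guillin and Miclo \cite{GGM}.

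To recall their theorem, let $\beta\in[0,1]$ and $m,\sigma>0$. The law of $X$ belongs to the class $\mbeta$ if
\begin{equation}\label{eq:class}
\int_x^\infty y^\beta\,\PP(X\ge y)\,dy\le\sigma^{\beta+1}\PP(X\ge x)\qquad\text{for all }x\ge m,
\end{equation}
and the same holds for $-X$. Let $\mathbf X$ be a random vector with independent coordinates from this class, let $\vphi$ be smooth and convex, and write $\Ent Y=\EE Y\log Y-\EE Y\log\EE Y$. For $\beta>0$ and $q=(\beta+1)/\beta$, the main theorem of \cite{AS} states that
\begin{equation}\label{eq:AS}
\Ent e^{\vphi(\mathbf X)}\le C(\beta,m,\sigma)\,\EE\max\big\{\|\nabla\vphi(\mathbf X)\|_2^2,\|\nabla\vphi(\mathbf X)\|_q^q\big\}e^{\vphi(\mathbf X)}.
\end{equation}
For $\beta=0$ only the quadratic term appears, under the restriction $|\partial_i\vphi|\le1/(2m+6\sigma)$.

Gozlan, Roberto, Samson, Shu and Tetali \cite{GRSST} found a weaker sufficient condition. Shu and Strzelecki \cite{SS} proved that it is also necessary, for a class of costs containing those in \eqref{eq:AS}. Their criterion decides whether the inequality holds with the cost $H(c\,\cdot)$ for \emph{some} $c>0$. In this article we give a criterion which applies to every cost, involves no dilation of the argument, and is exact to leading order for costs of polynomial growth.

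\subsection{Main results}
By a \emph{cost} we mean any function $H\colon\RR\to[0,\infty]$ with $H(0)=0$ which is nonincreasing on $(-\infty,0]$ and nondecreasing on $[0,\infty)$. It need not be convex, even or continuous.

\begin{definition}
The law $\mu$ of a real random variable $X$ satisfies $\LS(H)$ if $\EE e^{sX}<\infty$ whenever $H(s)<\infty$, and
\[
\Ent e^{\vphi(X)}\le\EE H(\vphi'(X))e^{\vphi(X)}
\]
for every convex $\vphi\in C^1(\RR)$ with $\EE e^{\vphi(X)}<\infty$.
\end{definition}

As in \cite{AS,SS}, the integrability requirement prevents the inequality from being vacuous. Suppose that $\mathbf X$ has independent coordinates whose laws satisfy $\LS(H_1),\dots,\LS(H_n)$. Tensorization of entropy \cite[Proposition~5.6]{L2} then gives
\begin{equation}\label{eq:tensor}
\Ent e^{\vphi(\mathbf X)}\le\EE\sum_{i=1}^nH_i(\partial_i\vphi(\mathbf X))\,e^{\vphi(\mathbf X)}.
\end{equation}
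Here and in the corollaries below, $\vphi\in C^1(\RR^n)$ is convex in each variable and $\EE e^{\vphi(\mathbf X)}<\infty$.

For a real random variable $Y$ put $D(Y)=\Ent e^Y/\EE e^Y$, with $D(Y)=\infty$ if $\EE e^Y=\infty$. This is the relative entropy of the measure tilted by $e^Y$. It does not change when a constant is added to $Y$.

\begin{definition}
Let $Q(t)=\inf\{x:\mu((x,\infty))\le t\}$ for $t\in(0,1)$. For $p\in(0,1]$ let $X^{(p)}$ be the value of $Q$ at a uniform random point of $(0,p)$. We set
\[
K_\mu(s)=\sup_{0<p\le1}D(sX^{(p)}),\qquad s\ge0.
\]
For $s<0$ we set $K_\mu(s)=K_{\check\mu}(-s)$, where $\check\mu$ is the law of $-X$.
\end{definition}

The function $Q$ is nonincreasing, and $X^{(1)}$ has law $\mu$. If $\mu$ has no atoms, $X^{(p)}$ is $X$ conditioned on its upper tail of probability $p$. So $K_\mu$ records the entropy of \emph{linear} functions on the tails of $\mu$. By Lemma~\ref{lem:compare} below, $K_\mu$ is itself a cost.

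\begin{theorem}\label{thm:main}
Let $\mu$ be a probability measure on $\RR$ and let $H$ be a cost.
\begin{enumerate}
\item[(i)] If $\mu$ satisfies $\LS(H)$, then $K_\mu\le H$.
\item[(ii)] If $K_\mu\le H$, then $\mu$ satisfies $\LS(22H)$.
\item[(iii)] Suppose that $K_\mu\le H$ and that, for some $q\in[1,\infty)$,
\begin{equation}\label{eq:growth}
H(\lambda s)\le\lambda^qH(s)\qquad\text{for all }\lambda\ge1,\ s\in\RR.
\end{equation}
Then $\mu$ satisfies $\LS\big(H+C\min\{H,\sqrt{qH}\}\big)$, where $C$ is an absolute constant.
\end{enumerate}
\end{theorem}

\begin{remark}
By (i) and (ii), every measure on the line has a smallest cost up to the factor $22$, namely $K_\mu$. The condition $K_\mu\le H$ does not imply $\LS(H)$ itself. Section~\ref{sec:optimal} shows that the remainder in (iii) has the right order both for small and for large values of $H$, and that the leading constant $1$ fails without a growth assumption.
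\end{remark}

Part (iii) gives a formula for the best constant at large slopes.

\begin{corollary}\label{cor:exact}
Let $H$ be a finite cost satisfying \eqref{eq:growth}, with $H(s)\to\infty$ as $|s|\to\infty$. Suppose that $\mu$ satisfies $\LS(A_0H)$ for some $A_0<\infty$. Then
\[
\inf\big\{A>0:\ \mu\text{ satisfies }\LS(AH+B\min\{H,1\})\text{ for some }B\ge0\big\}
=\limsup_{|s|\to\infty}\frac{K_\mu(s)}{H(s)}.
\]
\end{corollary}

The next corollary is the sharp form of \eqref{eq:AS}.

\begin{corollary}\label{cor:AS}
Let $\mathbf X$ have independent coordinates with laws in $\mbeta$.
\begin{enumerate}
\item[(i)] Let $\beta\in(0,1]$ and $q=(\beta+1)/\beta$. Put $R(s)=s^2$ for $|s|\le1$ and $R(s)=|s|^{q/2}$ for $|s|>1$. Then
\[
\Ent e^{\vphi(\mathbf X)}\le\EE\Big(\sigma^q\|\nabla\vphi(\mathbf X)\|_q^q+C(\beta,m,\sigma)\sum_{i=1}^nR(\partial_i\vphi(\mathbf X))\Big)e^{\vphi(\mathbf X)}.
\]
The coefficient $\sigma^q$ cannot be decreased, whatever the value of $C(\beta,m,\sigma)$.
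\item[(ii)] Let $\beta=0$ and $c<1/\sigma$. If $|\partial_i\vphi|\le c$ for all $i$, then
\[
\Ent e^{\vphi(\mathbf X)}\le C(m,\sigma,c)\,\EE\|\nabla\vphi(\mathbf X)\|_2^2\,e^{\vphi(\mathbf X)}.
\]
This fails for $c=1/\sigma$.
\end{enumerate}
\end{corollary}

For log-concave measures the supremum defining $K_\mu$ is attained at $p=1$.

\begin{corollary}\label{cor:lc}
If $X$ has a log-concave density and law $\mu$, then $K_\mu(s)=D(sX)$. Consequently, if $X_1,\dots,X_n$ are independent and have log-concave densities, then \eqref{eq:tensor} holds with $H_i(s)=22D(sX_i)$.
\end{corollary}

Without the factor $22$, this inequality is an identity for linear $\vphi$. For the uniform distribution on $[-1,1]$ one gets $K_\mu(s)=s\coth s-1-\log(\sinh(s)/s)$, which is comparable to $\log(1+s^2)$. Thus the smallest cost can be far from convex.

\subsection{Relation to other results, and a further question}
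The closest earlier result is the theorem of Shu and Strzelecki \cite{SS}. It concerns finite, even, convex costs which equal $s^2/4$ near zero and satisfy $H(\lambda s)\le A\lambda^\alpha H(s)$ for $\lambda\in[0,1]$, with some $\alpha\in(1,2]$. Let $U$ be the monotone map carrying the symmetric exponential law to $\mu$, and let $H^*$ be the Legendre transform of $H$. They prove that the inequality holds with the cost $H(c\,\cdot)$ for some $c$ if and only if, for some $b$,
\[
\sup_x\big(U(x+u)-U(x)\big)\le b\,(H^*)^{-1}(1+u),\qquad u>0.
\]
Their proof passes through weak transport inequalities, and it relates $b$ to $c$ up to factors depending on $H$. Theorem~\ref{thm:main}(i)--(ii) needs none of these assumptions on the cost. Moreover, Corollaries~\ref{cor:exact} and~\ref{cor:AS} are sensitive to any dilation of $H$, so they do not follow from a criterion of this form.

For small slopes the inequality is governed by the convex Poincar\'e inequality, characterized by Bobkov and G\"otze \cite{BG1}; see also \cite{FMNW,GRSST,AS2}. Testing on the functions $s(x-a)_+$, as we do in part (i), is standard in that setting. So is the splitting of a convex function into two monotone parts. For the class of all smooth functions, the analogous criteria \cite{BG2,BR} rest on weighted Hardy inequalities \cite{M}. Our proof is also of Hardy type, and it uses no transport inequalities.

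The best constant in Theorem~\ref{thm:main}(ii) lies between $4$ and $22$. We do not know its value.

\subsection{Organization of the paper}
Section~\ref{sec:proofs} contains four lemmas on monotone functions, followed by the proofs of the results stated above. The examples showing optimality are in Section~\ref{sec:optimal}.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Technical lemmas}
In this subsection $C$ denotes absolute constants, which may vary from line to line. For a function $g$ on $(0,1)$, we write $D_p(g)$ for $D$ evaluated at $g$ under the uniform distribution on $(0,p)$. The symbol $\Ent e^g$ refers to the Lebesgue measure on $(0,1)$. We also put
\[
g_t=\min\{g,g(t)\},\qquad\psi(r)=r-1-\log r\ge0.
\]

The first lemma is an instance of the classical single-crossing argument (cf.~\cite{KN}).

\begin{lemma}\label{lem:compare}
If $g$ and $\tilde g-g$ are nonincreasing real functions on $(0,p)$, then $D_p(g)\le D_p(\tilde g)$.
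\end{lemma}

\begin{proof}
We may assume that $e^{\tilde g}$ is integrable. Then so is $e^g$, because $\tilde g-g$ is bounded below near $0$ and $g$ is bounded above away from $0$. Let $\rho$ and $\tilde\rho$ be $e^g$ and $e^{\tilde g}$ divided by their means on $(0,p)$. The ratio $\tilde\rho/\rho$ is nonincreasing, so there is $t\in(0,p)$ with $\tilde\rho\ge\rho$ on $(0,t)$ and $\tilde\rho\le\rho$ on $(t,p)$. By convexity of $x\log x$ and monotonicity of $\rho$,
\[
\tilde\rho\log\tilde\rho-\rho\log\rho\ge(\tilde\rho-\rho)(1+\log\rho)\ge(\tilde\rho-\rho)(1+\log\rho(t)).
\]
The right-hand side has integral zero.
\end{proof}

In the next three lemmas $g\colon(0,1)\to\RR$ is nonincreasing and bounded above. They bound the entropy of $e^g$ in terms of the truncations $g_t$. We begin with the estimate behind part (ii) of the theorem.

\begin{lemma}\label{lem:hardy}
Let $h\colon(0,1)\to[0,\infty]$ be measurable, and suppose that $D_p(g_t)\le h(t)$ for all $t\in(0,1)$ and $p\in(0,1]$. Then
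\[
\Ent e^g\le22\int_0^1he^g.
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} We claim that for $r>0$, $u\in[0,1)$ and $w\in(0,1)$,
\begin{equation}\label{eq:elementary}
\psi\Big(\frac r{1-w^2u}\Big)\le\frac{\psi(r)}{1-w}+w^3\psi\Big(\frac1{1-u}\Big).
\end{equation}
Put $\gamma=(1-wu)/(1-w^2u)$. Since $1+\log r-\gamma r\le-\log\gamma$,
\begin{align*}
\psi\Big(\frac r{1-w^2u}\Big)-\frac{\psi(r)}{1-w}
&=\frac w{1-w}(1+\log r-\gamma r)+\log(1-w^2u)\\
&\le\frac{\log(1-w^2u)-w\log(1-wu)}{1-w}\\
&=\sum_{j\ge2}\frac{u^j}j\,w^{j+1}\frac{1-w^{j-1}}{1-w}
\le w^3\sum_{j\ge2}\frac{j-1}j\,u^j.
\end{align*}
The last sum equals $\psi(1/(1-u))$, which proves \eqref{eq:elementary}.

\emph{Step 2.} Let $f=e^g$ and $G(p)=\int_0^pf$. We have the identity
\begin{equation}\label{eq:hazard}
G(p)D_p(g)=\int_0^pf\log f-G(p)\log\frac{G(p)}p=\int_0^p\psi\Big(\frac{G(v)}{vf(v)}\Big)f(v)\,dv.
\end{equation}
Indeed, the last two expressions are locally absolutely continuous in $p$, vanish as $p\to0$, and have the same derivative almost everywhere. This is the familiar expression of relative entropy through hazard rates; a version for the exponential measure is used in \cite{T}.

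By homogeneity assume $G(1)=1$, so that $G$ is a homeomorphism of $[0,1]$. Define $Z$ by $Z(G(v))=G(v)-vf(v)$. Then $0\le Z(x)<x$, and the substitution $x=G(v)$ gives
\[
E:=\Ent f=\int_0^1\psi\Big(\frac x{x-Z(x)}\Big)dx.
\]
This is finite because $f$ is bounded. For $w\in(0,1)$ let
\[
J(w)=\int_0^1\psi\Big(\frac{x-Z(w^2x)}{x-Z(x)}\Big)dx.
\]
Apply \eqref{eq:elementary} with $r=(x-Z(w^2x))/(x-Z(x))$ and $u=Z(w^2x)/(w^2x)$, and integrate in $x$. We obtain $E\le J(w)/(1-w)+wE$, that is,
\begin{equation}\label{eq:J}
J(w)\ge(1-w)^2E.
\end{equation}

\emph{Step 3.} Fix $t$, put $y=G(t)$, and choose $p$ with $G(p)=\min\{9y,1\}$. For $v\ge t$ we have $\int_0^ve^{g_t}=G(v)-Z(y)$, while $g_t$ is constant on $(0,t]$. Hence \eqref{eq:hazard}, applied to $g_t$, yields
\[
\int_y^{\min\{9y,1\}}\psi\Big(\frac{x-Z(y)}{x-Z(x)}\Big)dx=(G(p)-Z(y))D_p(g_t)\le9y\,h(t).
\]
Divide by $9y$ and integrate with respect to $dy=f(t)\,dt$. Using Fubini's theorem, the substitution $y=w^2x$, and \eqref{eq:J}, we get
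\[
\int_0^1hf\ge\frac29\int_{1/3}^1J(w)\frac{dw}w\ge\frac29\Big(\log3-\frac89\Big)E\ge\frac E{22}.\qedhere
\]
\end{proof}

The next lemma produces the leading constant $1$. The idea is that a small additional tilt of $e^{g_t}$ moves most of the mass to levels close to $g(t)$.

\begin{lemma}\label{lem:large}
Let $q\ge1$, and assume that $d\nu=e^g\,dt$ is a probability measure. Let $h\colon(0,1)\to[0,\infty]$ be measurable, with $D_1(\lambda g_t)\le\lambda^qh(t)$ for all $t\in(0,1)$ and $\lambda\ge1$. Then
\[
\int(g-h)_+\,d\nu\le C\int\big(q+\sqrt{qh}\big)\,d\nu.
\]
\end{lemma}

\begin{proof}
Divide $(0,1)$ into the intervals $I_0=\{g<q\}$ and $I_j=\{qj^2\le g<q(j+1)^2\}$, $j\ge1$. Put
\[
m_j=\nu(I_j),\qquad n_j=\sum_{i=0}^je^{(i+1-j)/2}m_i\ge m_j.
\]
Exchanging the order of summation gives
\begin{equation}\label{eq:sums}
\sum_jn_j\le C,\qquad\sum_jjn_j\le C\Big(1+\sum_jjm_j\Big).
\end{equation}

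\emph{Step 1.} Fix $j\ge1$ and $t\in I_j$. Let $\eps=1/(qj)$ and $\lambda=1+\eps$. Denote by $\widehat\EE$ the expectation under the density on $(0,1)$ proportional to $e^{\lambda g_t}$. By Jensen's inequality,
\[
e^{-\eps\widehat\EE g_t}\le\widehat\EE e^{-\eps g_t}=\frac{\int e^{g_t}}{\int e^{\lambda g_t}}\le\frac1{\int e^{\lambda g_t}}.
\]
Therefore
\[
\lambda^qh(t)\ge D_1(\lambda g_t)=\lambda\widehat\EE g_t-\log\int e^{\lambda g_t}\ge\widehat\EE g_t.
\]
Set $W=\eps(g(t)-g_t)\ge0$ and $\tau(t)=\widehat\EE W$, so that $\widehat\EE g_t=g(t)-qj\tau(t)$. Since $h\ge0$ and $\lambda^{-q}\ge1-1/j\ge0$, we get $h(t)\ge(1-1/j)(g(t)-qj\tau(t))$. As $g(t)/j\le4qj$, it follows that
\begin{equation}\label{eq:pointwise}
g\le h+qj(4+\tau)\qquad\text{on }I_j.
\end{equation}

\emph{Step 2.} We now bound $\tau$ on average. The function $W$ vanishes on $(0,t]$, and on $(t,1)$ the measure defining $\widehat\EE$ is proportional to $e^{-W}d\nu$. Conditioning on $(t,1)$ can only increase the mean of $W$, so Jensen's inequality gives
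\[
e^{\tau(t)/2}\le\frac{\int_t^1e^{-W/2}\,d\nu}{\int_t^1e^{-W}\,d\nu}.
\]
The interval $(t,1)$ is covered by $I_0,\dots,I_j$. On $I_i$ with $i<j$ we have $W\ge(j^2-(i+1)^2)/j\ge j-i-1$. On $I_j$ we have $0\le W\le(2j+1)/j\le3$. Consequently
\[
4+\tau(t)\le4e^{\tau(t)/4}\le4\Big(\frac{e^3n_j}{\nu(I_j\cap(t,1))}\Big)^{1/2}.
\]
Since $\nu$ has no atoms, integration over $t\in I_j$ gives
\begin{equation}\label{eq:tau}
\int_{I_j}(4+\tau)\,d\nu\le8e^{3/2}\sqrt{m_jn_j}\le36n_j.
\end{equation}

\emph{Step 3.} By \eqref{eq:pointwise}, on $I_j$ we have $j^2\le h/q+j(4+\tau)$, and hence $j\le\sqrt{h/q}+4+\tau$. Together with \eqref{eq:tau} and \eqref{eq:sums}, this yields
\[
\sum_jjm_j\le\int\sqrt{h/q}\,d\nu+C.
\]
Using \eqref{eq:pointwise}, \eqref{eq:tau} and \eqref{eq:sums} once more,
\[
\int(g-h)_+\,d\nu\le qm_0+36q\sum_jjn_j\le C\Big(q+\int\sqrt{qh}\,d\nu\Big).\qedhere
\]
\end{proof}

An additive term $q$ would not tensorize in a dimension-free way. We remove it by applying Lemma~\ref{lem:large} only on a tail where $h$ is large, and Lemma~\ref{lem:hardy} elsewhere.

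\begin{lemma}\label{lem:combined}
Let $q\ge1$ and let $h\colon(0,1)\to[0,\infty]$ be nonincreasing. Suppose that $D_p(\lambda g_t)\le\lambda^qh(t)$ for all $t\in(0,1)$, $p\in(0,1]$ and $\lambda\ge1$. Then
\[
\Ent e^g\le\int_0^1\big(h+C\min\{h,\sqrt{qh}\}\big)e^g.
\]
\end{lemma}

\begin{proof}
Normalize $g$ so that $d\nu=e^gdt$ is a probability measure; then $\Ent e^g=\int g\,d\nu$. Choose $t_0\in[0,1]$ with $h\ge q$ on $(0,t_0)$ and $h<q$ on $(t_0,1)$. The case $t_0=0$ follows from Lemma~\ref{lem:hardy}, and the case $t_0=1$ from Lemma~\ref{lem:large}. So let $0<t_0<1$ and put $y=\nu((0,t_0))$. Monotonicity of $g$ gives $y\ge t_0$.

\emph{Step 1.} Let $\tilde g=\min\{g,g(t_0+)\}$. For $t>t_0$ we have $\tilde g_t=g_t$. For $t\le t_0$ we have $\tilde g_t=\tilde g$, which is the uniform limit of $g_{t'}$ as $t'\downarrow t_0$, so that $D_p(\tilde g_t)\le q$. Lemma~\ref{lem:hardy} therefore gives
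\begin{equation}\label{eq:E0}
E_0:=\Ent e^{\tilde g}\le22\int\min\{h,q\}\,d\nu.
\end{equation}
With $a=\log\int e^{\tilde g}\le0$ we have
\[
E_0=\int_0^1\psi(e^{a-\tilde g})e^{\tilde g}\ge\int_{t_0}^1\psi(e^{a-g})\,d\nu,
\qquad g=\psi(e^{a-g})+1+a-e^{a-g}.
\]
Since $1+a\le e^a$ and $y\ge t_0$, it follows that
\begin{equation}\label{eq:low}
\int_{t_0}^1g\,d\nu\le E_0+(1+a)(1-y)-e^a(1-t_0)\le E_0.
\end{equation}

\emph{Step 2.} Choose $p$ with $\nu((0,p))=\min\{2y,1\}$, and let $c=\log(\nu((0,p))/p)$. We claim that
\begin{equation}\label{eq:level}
yc\le E_0+2y.
\end{equation}
If $p=1$, then $c=0$. Otherwise $\nu((t_0,p))=y$, and Jensen's inequality gives
\[
p\ge\int_{t_0}^pe^{-g}\,d\nu\ge y\exp\Big(-\frac1y\int_{t_0}^pg\,d\nu\Big).
\]
Thus $yc\le y\log2+\int_{t_0}^pg\,d\nu$, and \eqref{eq:level} follows from $g\le\psi(e^{a-g})+1$.

\emph{Step 3.} The functions $t\mapsto g(pt)-c$ and $t\mapsto h(pt)$ satisfy the assumptions of Lemma~\ref{lem:large}. Hence
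\begin{equation}\label{eq:high}
\int_0^p(g-c-h)_+\,d\nu\le C\int_0^p\big(q+\sqrt{qh}\big)\,d\nu\le4C\int_0^{t_0}\sqrt{qh}\,d\nu,
\end{equation}
where we used the choice of $t_0$ and the bound $\nu((t_0,p))\le y$. Combining \eqref{eq:low}, \eqref{eq:level} and \eqref{eq:high}, we obtain
\[
\int g\,d\nu\le\int_0^{t_0}h\,d\nu+4C\int_0^{t_0}\sqrt{qh}\,d\nu+2E_0+2y.
\]
To finish, use \eqref{eq:E0} and the bounds $y\le\int\min\{h,q\}\,d\nu$ and $\min\{h,q\}\le\min\{h,\sqrt{qh}\}$, and recall that $\sqrt{qh}\le h$ on $(0,t_0)$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollaries~\ref{cor:exact}, \ref{cor:AS}, \ref{cor:lc}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) By reflection it suffices to consider $s>0$ with $H(s)<\infty$. The function $\vphi(x)=sx$ gives $D_1(sQ)\le H(s)$. Now let $p<1$ and $a=Q(p)$, so that $Q\ge a$ on $(0,p)$ and $Q\le a$ on $(p,1)$. Approximate $s(x-a)_+$ uniformly by smooth convex functions which vanish on $(-\infty,a]$ and have derivatives in $[0,s]$. From $\LS(H)$ and Fatou's lemma we get
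\begin{equation}\label{eq:hinge}
\Ent e^{s(X-a)_+}\le H(s)\,\EE e^{s(X-a)}1_{\{X>a\}}\le H(s)\int_0^pe^{s(Q-a)}.
\end{equation}
In the formula $\Ent f=\inf_{c>0}\int_0^1\psi(c/f)f$ the integrand is nonnegative. Restricting the integral to $(0,p)$, we see that the left-hand side of \eqref{eq:hinge} is at least $D_p(sQ)\int_0^pe^{s(Q-a)}$. Hence $D_p(sQ)\le H(s)$.

(ii) and (iii). The integrability requirement follows from $K_\mu\le H$. Suppose first that $\vphi$ is nondecreasing. For $M>0$ let
\[
g=\min\{\vphi\circ Q,M\},\qquad h=H\circ\vphi'\circ Q.
\]
Both functions are nonincreasing. Fix $t$ and put $s=\vphi'(Q(t))$. We have $g_t=\chi\circ Q$, where $\chi(x)=\min\{\vphi(x),\vphi(Q(t)),M\}$. By convexity of $\vphi$, the nondecreasing function $\chi$ is $s$-Lipschitz. Thus $sQ-g_t$ is nonincreasing, and Lemma~\ref{lem:compare} gives
\[
D_p(\lambda g_t)\le D_p(\lambda sQ)\le K_\mu(\lambda s)\le H(\lambda s),\qquad\lambda\ge1.
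\]
With $\lambda=1$ this is the hypothesis of Lemma~\ref{lem:hardy}. Under \eqref{eq:growth} it implies the hypothesis of Lemma~\ref{lem:combined}. We apply these lemmas and let $M\to\infty$, using monotone convergence. Nonincreasing $\vphi$ are treated by reflection.

If $\vphi$ is not monotone, it attains its minimum at some $x_0$, and we may assume $\vphi(x_0)=0$. Then $\vphi_1=\vphi1_{(x_0,\infty)}$ and $\vphi_2=\vphi1_{(-\infty,x_0)}$ are monotone convex $C^1$ functions. With $u_i=\EE e^{\vphi_i(X)}-1\ge0$ we have $\EE e^{\vphi(X)}=1+u_1+u_2$. The function $(1+u)\log(1+u)$ is superadditive on $[0,\infty)$, so
\[
\Ent e^{\vphi(X)}\le\Ent e^{\vphi_1(X)}+\Ent e^{\vphi_2(X)}.
\]
Since costs vanish at zero, the bounds for $\vphi_1$ and $\vphi_2$ add up to the required bound for $\vphi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
By Theorem~\ref{thm:main}(i), the infimum is at least the upper limit, and $K_\mu\le A_0H$. Let $A$ exceed the upper limit. As $H$ is bounded on compact sets, there is $B$ with $K_\mu\le H_1:=AH+B\min\{H,1\}$. The cost $H_1$ satisfies \eqref{eq:growth}. For every $\eps>0$ there is $B'$ such that
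\[
C\min\{H_1,\sqrt{qH_1}\}\le\eps H+B'\min\{H,1\}.
\]
By Theorem~\ref{thm:main}(iii), the infimum is at most $A+\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:AS}]
By scaling assume $\sigma=1$. Let $X$ have a law $\mu$ from the class. We estimate $K_\mu(s)$, and by reflection we may take $s>0$. In this proof constants may depend on $\beta$, $m$ and $c$.

\emph{Step 1.} Let $V(x)=x_+^{\beta+1}/(\beta+1)$, $b\ge m$ and $Z=(V(X)-V(b))_+$. The left-hand side of \eqref{eq:class} equals $\EE(V(X)-V(x))_+$. Taking limits from the right, we get
\[
\EE(Z-v)_+\le\PP(Z>v),\qquad v\ge0.
\]
In particular $e^v\EE(Z-v)_+$ is nonincreasing, so $\EE e^{\lambda Z}<\infty$ for $\lambda<1$. Let $\Gamma$ be smooth, convex and nondecreasing on $[0,\infty)$, with $\Gamma(0)=0$. Writing $\Gamma(z)=\Gamma'(0)z+\int_0^\infty\Gamma''(v)(z-v)_+\,dv$, we obtain $\EE\Gamma(Z)\le\EE\Gamma'(Z)1_{\{Z>0\}}$. For $\lambda\in(0,1)$, the choices $\Gamma(z)=e^{\lambda z}-1$ and $\Gamma(z)=ze^{\lambda z}$ give
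\begin{equation}\label{eq:moments}
\EE e^{\lambda Z}1_{\{Z>0\}}\le\frac{\PP(Z>0)}{1-\lambda},\qquad
\EE Ze^{\lambda Z}\le\frac{\EE e^{\lambda Z}1_{\{Z>0\}}}{1-\lambda}.
\end{equation}
The first bound, applied to $-X$, shows that $\EE(m-X)_+^2\le C$.

Fix $p\in(0,1]$. Let $a=\max\{m,Q(p)\}$, with $a=m$ if $p=1$, and let $Y=X^{(p)}-a$. Then $\{Q>a\}\subset(0,p)$. Moreover $Y_-\le(m-X^{(p)})_+$, and $X^{(p)}$ stochastically dominates $X$, so $\EE Y_-^2\le C$.

\emph{Step 2.} Let $\beta=0$. By \eqref{eq:moments} with $b=a$, we have $\EE e^{\lambda Y_+}\le1/(1-\lambda)$ for $\lambda\in(0,1)$. For $s\le c<1$ it follows that
\[
\Ent e^{sY}\le\EE(sYe^{sY}-e^{sY}+1)\le\frac{s^2}2\,\EE Y^2e^{cY_+}\le Cs^2.
\]
Also $\EE e^{sY}\ge e^{-\EE Y_-}\ge1/C$. Thus $K_\mu(s)\le Cs^2$ for $|s|\le c$. Theorem~\ref{thm:main}(ii) with $H=K_\mu$, together with \eqref{eq:tensor}, gives the inequality in (ii). The symmetric exponential law belongs to the class, and for it $D(sX)\to\infty$ as $s\uparrow1$. This rules out $c=1$.

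\emph{Step 3.} Let $\beta>0$. Since $\mathcal M_\beta(m,1)\subset\mathcal M_0(m,m^{-\beta})$, Step 2 gives $K_\mu(s)\le Cs^2$ for $s\le m^\beta/2$. For general $s$, take $\lambda\in[1/2,1)$ and $b=a+(s/\lambda)^{1/\beta}$. Denote by $\widehat\EE$ the expectation tilted by $e^{sY}$. By Jensen's inequality,
\[
D(sY)=s\widehat\EE Y-\log\EE e^{sY}\le s(b-a)+s\widehat\EE(X^{(p)}-b)_++Cs.
\]
The middle term vanishes if $\PP(X>b)=0$. Otherwise, note that $\lambda V'\ge s$ on $[b,\infty)$. Hence, on the event $\{X>b\}$, the difference $\lambda Z-s(X-b)$ is a nonnegative nondecreasing function of $X$. Chebyshev's association inequality and \eqref{eq:moments} give
\[
s\widehat\EE(X^{(p)}-b)_+\le\frac{\EE Ze^{s(X-b)}1_{\{X>b\}}}{\EE e^{s(X-b)}1_{\{X>b\}}}
\le\frac{\EE Ze^{\lambda Z}}{\EE e^{\lambda Z}1_{\{Z>0\}}}\le\frac1{1-\lambda}.
\]
Choosing $1-\lambda=1/(2+s^{q/2})$ and recalling that $q\ge2$, we arrive at
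\[
K_\mu(s)\le s^q\lambda^{-1/\beta}+\frac1{1-\lambda}+Cs\le s^q+C(1+s^{q/2}).
\]
Altogether $K_\mu\le H$, where $H(s)=|s|^q+CR(s)$. This cost satisfies \eqref{eq:growth}, and $\min\{H,\sqrt{qH}\}\le C'R$. Theorem~\ref{thm:main}(iii) and \eqref{eq:tensor} give the inequality in (i).

\emph{Step 4.} It remains to show that the coefficient is optimal. Let $\xi\ge m$ satisfy $\PP(\xi\ge x)=e^{V(m)-V(x)}$ for $x\ge m$. For large $s$ we have $\kappa:=s/\EE e^{s\xi}\le1$. Let $X$ equal $\xi$ with probability $\kappa$, and $0$ otherwise. The law of $X$ belongs to the class, and $\EE e^{sX}\le1+s$. The function $sx-V(x)$ is maximal at $x=s^{1/\beta}$, and Laplace's method gives $\EE\xi e^{s\xi}/\EE e^{s\xi}\sim s^{1/\beta}$. Therefore
\[
D(sX)\ge\frac{s^2}{1+s}\cdot\frac{\EE\xi e^{s\xi}}{\EE e^{s\xi}}-\log(1+s)=(1+o(1))s^q,\qquad s\to\infty.
\]
Since $R(s)=o(s^q)$, the function $\vphi(x)=sx$ rules out any coefficient less than $1$.
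\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lc}]
The function $x\mapsto\PP(X>x)$ is log-concave, so $v\mapsto Q(e^{-v})$ is concave. Hence $t\mapsto Q(t)-Q(pt)$ is nonincreasing. For $s\ge0$, Lemma~\ref{lem:compare} gives $D_p(sQ)=D_1(sQ(p\,\cdot))\le D_1(sQ)$. The same applies to $-X$. Now use Theorem~\ref{thm:main}(ii) and \eqref{eq:tensor}.
\end{proof}

\section{A remark about optimality}\label{sec:optimal}

The first two examples below show that the remainder in Theorem~\ref{thm:main}(iii) cannot be replaced by $o(H)$ as $H\to0$, nor by $o(\sqrt H)$ as $H\to\infty$. In both of them \eqref{eq:growth} holds with $q=2$. The third shows that the leading constant $1$ needs a growth assumption.

\begin{proposition}
\begin{enumerate}
\item[(i)] Let $H(s)=s^2/8$ and $A<4$. There is $\mu$ with $K_\mu\le H$ which does not satisfy $\LS(\widetilde H)$ for any cost with $\widetilde H\le AH$ near zero.
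\item[(ii)] There are a measure $\mu$, a finite cost $H\ge K_\mu$ satisfying \eqref{eq:growth} with $q=2$, and $c>0$, such that $\mu$ does not satisfy $\LS(\widetilde H)$ for any cost with $\widetilde H\le H+c\sqrt H+O(1)$.
\item[(iii)] Let $A<2$. The standard exponential law $\mu$ does not satisfy $\LS(\widetilde H)$ for any cost with $\widetilde H\le AK_\mu+O(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\mu=(1-\kappa)\delta_0+\kappa\delta_1$. If $Y$ takes values in an interval of length one and $\Lambda(s)=\log\EE e^{sY}$, then $\Lambda''\le1/4$. Hence $D(sY)=\int_0^su\Lambda''(u)\,du\le s^2/8$, and $K_\mu\le H$. On the other hand, $\LS(\widetilde H)$ and the first inequality in \eqref{eq:hinge}, with $a=0$, imply
\[
\widetilde H(s)\ge\frac{\Ent e^{sX}}{\kappa e^s}=(1-\kappa+o(1))\frac{s^2}2,\qquad s\downarrow0.
\]
It suffices to take $\kappa$ small.

(ii) Let $\mu(\{k\})$ be proportional to $e^{-k^2/2}$ for $k\in\mathbb Z$. Tilting by $e^{sX}$ gives weights proportional to $e^{-(k-s)^2/2}$; denote the corresponding expectation by $\EE_s$. By the Poisson summation formula,
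\[
\Lambda(s):=\log\EE e^{sX}=\frac{s^2}2+P(s)-P(0),\qquad
P(s)=\log\sum_{n\in\mathbb Z}e^{-2\pi^2n^2}\cos(2\pi ns).
\]
The function $P$ is bounded, $|P'|\le1/4$, and $\EE_sX=s+P'(s)$.

Fix $s>0$ and $p\in(0,1]$. Suppose first that $p=1$ or $Q(p)\le2s/3$. Then $\{Q>2s/3\}\subset(0,p)$ and $\EE e^{sX^{(p)}}\ge\EE e^{sX}$, so
\[
D(sX^{(p)})\le s\,\EE_s(X\mid X>2s/3)-\Lambda(s)\le\frac{s^2}2+\frac s4+C.
\]
Here we used that, by the Gaussian decay of the weights, the conditioning changes $\EE_sX$ by at most $Ce^{-s^2/C}$. If instead $a=Q(p)>2s/3$, then $X^{(p)}\ge a$, and
\[
D(sX^{(p)})\le s\,\EE_s(X-a\mid X>a)\le s\big((s-a)_++C\big)\le\frac{s^2}3+Cs.
\]
By symmetry, $K_\mu\le H$, where $H(0)=0$ and $H(s)=s^2/2+|s|/4+C_0$ for $s\ne0$, with an absolute constant $C_0$. This cost satisfies \eqref{eq:growth} with $q=2$.

Now consider the convex function
\[
x\mapsto\max_{k=0,\dots,N}\Big(\frac{k^2}2+\Big(k-\frac38\Big)(x-k)\Big).
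\]
Its corners are at the points $k+1/8$, $0\le k<N$. Smoothing them, we obtain a convex function $\vphi$ with the same values and slopes at the integers. In particular $\vphi(k)=k^2/2$ and $\vphi'(k)=k-3/8$ for $0\le k\le N$. Let $\nu$ be the probability measure proportional to $e^\vphi\mu$. It has equal weights at $0,\dots,N$, and its weight at distance $d$ from this set is $O(N^{-1}e^{-d^2/8})$. Consequently
\begin{align*}
D(\vphi(X))&=\int\frac{x^2}2\,d\nu-\log N+O(1),\\
\int H(\vphi')\,d\nu&=\int\frac{x^2}2\,d\nu-\Big(\frac38-\frac14\Big)\frac N2+O(1).
\end{align*}
The difference is $N/16-O(\log N)$, while $\int\sqrt{H(\vphi')}\,d\nu=O(N)$. Letting $N\to\infty$ proves the claim for small $c$.

(iii) By Corollary~\ref{cor:lc}, $K_\mu(s)=\psi(1/(1-s))$ for $s<1$. Let $\vphi(x)=x-2\log x$ on $[1,N]$, extended by its tangent lines to the rest of $\RR$. Then $\EE e^{\vphi(X)}$ stays bounded as $N\to\infty$. The complement of $[1,N]$ contributes $O(1)$ to each of the following two quantities:
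\begin{align*}
\Ent e^{\vphi(X)}&=\int_1^N\frac{x-2\log x}{x^2}\,dx+O(1)=\log N+O(1),\\
\EE K_\mu(\vphi'(X))e^{\vphi(X)}&=\int_1^N\frac{\psi(x/2)}{x^2}\,dx+O(1)=\frac12\log N+O(1).
\end{align*}
The claim follows by letting $N\to\infty$.
\end{proof}

\end{document}
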